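\documentclass{article}
\usepackage{amsmath,amssymb}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sect}[1]{\par\vspace{2\baselineskip}{\noindent\bf #1}\par\nopagebreak}
\newcommand{\subsect}[1]{\par\vspace{\baselineskip}{\noindent\bf #1}\par\nopagebreak}
\newcommand{\start}{\vspace{\baselineskip}\noindent}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\bf THERMODYNAMICS OF INTERACTING FIELDS\\ AND PREFERRED FRAME}
\vspace{3\baselineskip}

{\noindent The transformation laws of thermodynamics in absolute
synchronization, known for ideal gases at rest in the preferred frame,
are extended to interacting quantum fields moving through that frame
with any velocity below that of light. The fields fill a periodic box,
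have zero chemical potentials, and are assumed to satisfy the spectrum
condition and Euclidean invariance of the partition function. The
thermodynamic limit is proved to exist and to obey the Einstein--Planck
laws, with bounds on the finite-size error. No mass gap is needed, and
phase transitions are allowed. Next, the assumptions are verified for
the $\mathcal P(\phi)_2$ models, for which the pressure converges
uniformly up to the speed of light. Finally, a classical gas with
instantaneous pair forces of finite range is shown to obey the same laws
only if it is ideal.}

\sect{1. INTRODUCTION}
\start
The dependence of the thermal properties of a body on its motion was
first studied by Einstein and Planck \cite{planck} in 1907--1908. For the
entropy, pressure and temperature of a body with velocity $v$ they
obtained
\begin{equation}\label{eq:planck}
S=S_0,\qquad P=P_0,\qquad T=T_0\sqrt{1-v^2},
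\end{equation}
where the subscript $0$ refers to the same body at rest (we put
$c=\hbar=k=1$). Half a century later Ott \cite{ott} proposed
$T=T_0/\sqrt{1-v^2}$, and Landsberg \cite{landsberg} proposed $T=T_0$. In
the covariant theory of van Kampen and Israel \cite{kampen} these are
three functions of one four-vector, the four-velocity divided by $T_0$.

Rembieli\'nski, Smoli\'nski and Duniec \cite{rsd} approached the problem
through statistical mechanics in absolute synchronization, which singles
out a preferred frame. For a classical ideal gas at rest in that frame
they found that the descriptions given by two observers are related by
\begin{equation}\label{eq:rsd}
T'=w^0T,\quad V'=w^0V,\quad U'=w^0U,\quad P'=P,\quad S'=S,
\end{equation}
where $w^0$ is the ratio of their time coordinates. Ideal quantum gases
were treated in \cite{krs}.

The relations (\ref{eq:rsd}) compare two descriptions of one state. The
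laws (\ref{eq:planck}) compare two different states, one moving and one
at rest. When the medium fills a periodic box, no Lorentz transformation
carries one state into the other and preserves the box, so
(\ref{eq:planck}) is a statement about the dynamics. Its central part is
the formula
\begin{equation}\label{eq:goal}
\lim_{V\to\infty}\frac1{\beta V}\ln\Tr e^{-\beta(H-\vec v\cdot\vec\Pi)}
=P_0(T_0),\qquad T_0=\frac1{\beta\sqrt{1-v^2}},
\end{equation}
where $H$ is the energy and $\vec\Pi$ the momentum.

Formula (\ref{eq:goal}) is generally expected to hold for interacting
fields. The closest result known to us is that of Giusti and Meyer
\cite{gm}. They derived its analogue for {\em imaginary\/} velocity by
exchanging the thermal period with a spatial one, assuming a translation
invariant ground state and a gap in the screening spectrum. For conformal
theories, real velocities are accessible through modular invariance in
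two dimensions \cite{cardy} and through the thermal effective action in
higher dimensions \cite{as}. Jaffe, J\"akel and Martinez \cite{jjm} used
an exchange of axes to prove positivity of $H-v\Pi$ in
$\mathcal P(\phi)_2$ models. Gavassino \cite{gav} deduced $S=S_0$ from the
second law for isolated self-bound bodies, whose volume is not a free
parameter.

In this paper we prove (\ref{eq:goal}) for {\em real\/} velocities of any
direction, in any dimension, without a gap and without analyticity in the
temperature. We have not found such a proof in the literature, even for
$\mathcal P(\phi)_2$. The result does not follow by continuing the limit
found in \cite{gm}: we give a partition function which obeys the law at
imaginary velocity and violates it for real $v>1/3$. We borrow the
exchange of periods from \cite{gm}, but continue it in finite volume,
where the spectrum condition controls it. Directions oblique to the box
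are reached by rational approximation and Hadamard's three-circles
theorem.

Section~2 sets up the ensemble of a moving medium and lists our
assumptions. In Section~3 we establish the thermodynamic limit, and in
Section~4 we deduce the transformation laws. Section~5 treats two kinds
of interaction, local and instantaneous. Concluding remarks are made in
Section~6.

\sect{2. MOVING MEDIUM IN ABSOLUTE SYNCHRONIZATION}
\subsect{2.1. Kinematics}
\start
We need the following facts from \cite{rsd}. An inertial observer
$\mathcal O_u$ is labelled by the four-velocity $u^\mu$ which he ascribes
to the preferred frame. In his coordinates
\begin{equation}
ds^2=(dx^0+u^0\vec u\cdot d\vec x)^2-d\vec x^{\,2},\qquad
u_\mu=(1/u^0,\vec 0).
\end{equation}
On passing to $\mathcal O_{u'}$, the contravariant time component of every
four-vector is divided by $w^0=u^0/u'^0$, and volumes are multiplied by
$w^0$.

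Let the medium have four-velocity $\fw^\mu$ and coordinate velocity
$v_u^i=\fw^i/\fw^0$, so that
\begin{equation}\label{eq:w0}
\frac1{\fw^0}=\sqrt{(1+u^0\vec u\cdot\vec v_u)^2-\vec v_u^{\,2}}.
\end{equation}
We write $\vec v$ for its velocity in the preferred frame. The quantities
\begin{equation}
\gamma=u_\mu\fw^\mu=\frac1{\sqrt{1-v^2}},\qquad V_*=u^0V,\qquad
V_0=\fw^0V=\gamma V_*
\end{equation}
are invariant. Here $V_*$ is the volume in the preferred frame and $V_0$
is the proper volume.

The number $d\ge1$ of space dimensions is arbitrary. The medium fills a
rectangular periodic box with edges $L_1,\dots,L_d$ in the preferred
frame. Such a box makes the preferred frame physical, since Einstein
synchronization cannot be carried around it in any other frame
\cite{peters}. The hyperplanes $x^0={\rm const}$ of absolute
synchronization, on the other hand, are common to all observers.

\subsect{2.2. Gibbs state}
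\start
The four-momentum $p_\mu$ is conserved in the box, and the equilibrium
state is
\begin{equation}\label{eq:gibbs}
\varrho=\frac1Ze^{-\fw^\mu p_\mu/T_0}=\frac1Ze^{-K/T},\qquad
K=p_0+v_u^ip_i,\qquad T=\frac{T_0}{\fw^0}.
\end{equation}
Thus $1/T$ is the coefficient of the observer's Hamiltonian $p_0$. For
$\fw=u$ this is the ensemble of \cite{rsd}. We define
\begin{equation}
U=\langle K\rangle,\qquad S=-\Tr\varrho\ln\varrho,\qquad F=-T\ln Z,\qquad
P=-F/V.
\end{equation}
A change of observer leaves $\varrho$ and $Z$ unchanged and multiplies
$K$, $T$ and $V$ by $w^0$. Hence (\ref{eq:rsd}) holds exactly, whatever
the interaction.

We may therefore compute in the preferred frame, where
\begin{equation}\label{eq:Z}
Z=Z_L(\beta,\vec\eta)=\Tr e^{-\beta H+\vec\eta\cdot\vec\Pi},\qquad
P=\frac{\ln Z}{\beta V_*},
\end{equation}
with $\beta=\gamma\beta_0$, $\beta_0=1/T_0$ and $\vec\eta=\beta\vec v$. So
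far $T_0$ is only a parameter of the state. It remains to show that the
medium has the properties of one at rest at the temperature $T_0$.

\subsect{2.3. Assumptions on the fields}
\start
We use three properties of a relativistic field theory.
\begin{enumerate}
\item[(A)] For every lattice $\Gamma\subset\mathbb R^d$ of rank $d$, the
theory on the torus $\mathbb R^d/\Gamma$ has commuting self-adjoint
operators $H$, $\vec\Pi$, and $\Tr_\Gamma e^{-\beta H}<\infty$ for all
$\beta>0$.
\item[(B)] {\em Spectrum condition.} If $E$ is the lowest eigenvalue of
$H$ on the torus, then $H-E\ge|\vec\Pi|$.
\item[(C)] {\em Euclidean invariance.} For the lattice
$\Lambda\subset\mathbb R^{d+1}$ generated by $\{0\}\times\Gamma$ and a
vector $(\beta,\vec a)$ with $\beta>0$, put
\begin{equation}\label{eq:C}
\cZ(\Lambda)=\Tr_\Gamma e^{-\beta H+i\vec a\cdot\vec\Pi}.
\end{equation}
Two such lattices related by a proper rotation have the same $\cZ$.
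\end{enumerate}
Property (C) says that the functional integral depends only on the flat
torus $\mathbb R^{d+1}/\Lambda$. The energy $E$ includes the Casimir
energy. Any basis of any lattice can be rotated so that all its vectors
but a chosen one are spatial. Hence $\cZ$ is defined for all lattices, and
any basis vector may serve as the time period in (\ref{eq:C}).

\sect{3. STATISTICAL MECHANICS OF THE MOVING MEDIUM}
\subsect{3.1. Medium at rest}
\start
For a rectangular lattice $\Lambda$ with sides $a_0,\dots,a_d$ let
\begin{equation}
q(a_0,\dots,a_d)=\frac{\ln\cZ(\Lambda)}{a_0\cdots a_d}.
\end{equation}
By (C), $q$ is symmetric, and $q(\beta_0,L_1,\dots,L_d)$ is the pressure
of the medium at rest. For $y\ge x>0$ we have
\begin{equation}\label{eq:tr}
e^{-yE}\le\Tr e^{-yH}\le e^{-(y-x)E}\,\Tr e^{-xH}
\le\bigl(\Tr e^{-xH}\bigr)^{y/x}.
\end{equation}
So $q$ is non-increasing in each side. This use of the symmetry between
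space and time goes back to Guerra, Rosen and Simon \cite{grs}.

Fix a length $\ell>0$ and regard $q$ as a function of one side. Its limit
$q(\infty)$ is $-E$ divided by the product of the other sides. For
$x\ge\ell$, (\ref{eq:tr}) gives
\begin{gather}
2q(2\ell)-q(\ell)\le q(\infty)\le q(x)\le q(\ell),\label{eq:q1}\\
q(x)-q(\infty)\le\frac\ell x\,\bigl[q(\ell)-q(\infty)\bigr].\label{eq:q2}
\end{gather}
Apply (\ref{eq:q1}) to the sides one after another. It follows that
$|q|\le M$ whenever all sides are at least $\ell$, where $M$ is $3^{d+1}$
times the largest value of $|q|$ for sides in $\{\ell,2\ell\}$. Therefore
\begin{equation}
P_0(T_0)=q(\beta_0,\infty,\dots,\infty)
\end{equation}
is finite for all $T_0>0$, and it is non-decreasing in $T_0$. Sending the
sides to infinity in turn and using (\ref{eq:q2}), we obtain
\begin{equation}\label{eq:rest}
0\le q(\beta_0,a_1,\dots,a_d)-P_0(T_0)\le2M\ell\sum_{j=1}^d\frac1{a_j}
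\qquad(\beta_0,a_j\ge\ell).
\end{equation}

We also need an upper bound for oblique tori. Let $\Gamma_\perp$ be a
lattice of rank $d-1$ with cell volume $A$ and no non-zero vector shorter
than $\lambda$. Let $\Gamma'$ be the orthogonal sum of $\Gamma_\perp$ and
a period of length $\beta_0$. Then there are
$h_2,\dots,h_d\ge(\sqrt3/2)^d\lambda$ such that for all $x>0$
\begin{equation}\label{eq:oblique}
\ln\Tr_{\Gamma'}e^{-xH}\le x\beta_0A\;q(\beta_0,x,h_2,\dots,h_d).
\end{equation}

To see this, choose a basis of $\Gamma_\perp$ by Hermite's procedure: take
a shortest vector, project the lattice orthogonally to it, and repeat.
Every lattice vector can be shifted until its component along the shortest
vector is at most half of the latter. So each projection leaves a shortest
length at least $\sqrt3/2$ times the previous one. The Gram--Schmidt
heights $h_j$ of the basis thus obey the stated bound, and their product
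is $A$.

Now the trace in (\ref{eq:oblique}) is $\cZ$ of the orthogonal sum of
$\Gamma'$ and a period $x$. Use the last basis vector of $\Gamma_\perp$ as
the time period in (\ref{eq:C}), and replace $e^{i\vec a\cdot\vec\Pi}$ by
$1$. This cannot decrease the modulus of the trace, and it replaces that
vector by an orthogonal one of length $h_d$. Treating the remaining basis
vectors in the same way, from the last to the first, we arrive at a
rectangular lattice and at (\ref{eq:oblique}).

\subsect{3.2. Exchange of periods at real rapidity}
\start
Let $\Gamma_L$ be the lattice of the box. Let $\vec k$ be a primitive
vector of its dual lattice, i.e.\ $k_j=m_j/L_j$ with coprime integers
$m_j$. Put $\vec n=\vec k/|\vec k|$ and $h=1/|\vec k|$. Then $\Gamma_L$ is
generated by the sublattice $\Gamma_\perp$ orthogonal to $\vec n$ and by
one vector $h\vec n+\vec c$ with $\vec c\perp\vec n$. The cell volume of
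$\Gamma_\perp$ is $A=V_*/h$. Let $\Gamma'$ be generated by $\Gamma_\perp$
and $\beta_0\vec n$, and define
\begin{equation}
f(\zeta)=Z_L(\beta_0\cosh\zeta,\ \beta_0\sinh\zeta\;\vec n).
\end{equation}
For real $\zeta$ this is the partition function at the velocity
$\vec n\tanh\zeta$. We claim that
\begin{equation}\label{eq:exchange}
f(\zeta)=\Tr_{\Gamma'}\exp\bigl[-h(\cosh\zeta\,H+\sinh\zeta\;
\vec n\cdot\vec\Pi)+i\vec c\cdot\vec\Pi\bigr]
\end{equation}
in the whole strip $\zeta=\chi+i\theta$, $|\theta|<\pi/2$.

For $\zeta=i\theta$, $f$ is $\cZ$ of the lattice generated by $\Gamma_L$
and $\beta_0(\cos\theta,\sin\theta\,\vec n)$. Rotate the plane of the time
axis and $\vec n$ through the angle $-\theta-\pi/2$. This fixes
$\Gamma_\perp$ and acts on the other two generators by
\begin{align*}
\beta_0(\cos\theta,\sin\theta\,\vec n)&\mapsto(0,-\beta_0\vec n),\\
(0,h\vec n+\vec c)&\mapsto(h\cos\theta,\,-h\sin\theta\,\vec n+\vec c).
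\end{align*}
So (C) gives (\ref{eq:exchange}) on the imaginary axis, as in \cite{gm}.

In the strip, $\re\cosh\zeta=\cos\theta\cosh\chi$ and
$\re\sinh\zeta=\cos\theta\sinh\chi$. By (B), on every torus
\begin{equation}\label{eq:doppler}
\cosh\chi\,(H-E)\pm\sinh\chi\;\vec n\cdot\vec\Pi\ge e^{-|\chi|}(H-E).
\end{equation}
Together with (A) this shows that both sides of (\ref{eq:exchange}) are
locally uniformly convergent sums of holomorphic functions. The identity
theorem proves the claim.

Put $y=h\cos\theta\cosh\chi$ and $x=h\cos\theta\,e^{-|\chi|}\le y$, and
let $E'$ be the lowest energy for $\Gamma'$. From (\ref{eq:exchange}),
(\ref{eq:doppler}) and (\ref{eq:tr}),
\[
|f(\zeta)|\le e^{-(y-x)E'}\,\Tr_{\Gamma'}e^{-xH}
\le\bigl(\Tr_{\Gamma'}e^{-xH}\bigr)^{y/x}.
\]
Since $yA=V_*\re\cosh\zeta$, the bound (\ref{eq:oblique}) gives
\begin{equation}\label{eq:upper}
\frac1{V_*}\ln|f(\zeta)|\le\beta_0\re\cosh\zeta\;\,
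q(\beta_0,x,h_2,\dots,h_d).
\end{equation}

\subsect{3.3. Motion along an edge}
\start
Let $\vec v$ be parallel to the first edge. Then $h=L_1$, $\vec c=0$, and
$\Gamma'$ is rectangular, so we may take $h_j=L_j$. For real $\zeta$ all
terms in (\ref{eq:exchange}) are positive. By (B) a ground state has zero
momentum, and so $f\ge\exp(-L_1\cosh\zeta\,E')$. Moreover,
\[
-E'=\beta_0A\,q(\beta_0,\infty,L_2,\dots,L_d)\ge\beta_0AP_0(T_0).
\]
Combining this with (\ref{eq:upper}), we find for every box and every
$|v|<1$
\begin{equation}\label{eq:edge}
P_0(T_0)\le P\le
q\Bigl(\beta_0,\,L_1\sqrt{\tfrac{1-|v|}{1+|v|}},\,L_2,\dots,L_d\Bigr).
\end{equation}
The pressure of the moving medium thus lies between two pressures at rest:
that of the infinite system, and that of a box shortened by the Doppler
factor. By (\ref{eq:rest}) the two differ by $O(\sum_j1/L_j)$.

Formula (\ref{eq:exchange}) also shows that $\ln Z$ is convex in $L_1$.
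Its derivative lies between its difference quotients on $[L_1/2,L_1]$ and
$[L_1,2L_1]$. Hence the pressure $T\,\partial\ln Z/\partial V$ used in
\cite{rsd}, taken at fixed cross-section, also tends to $P_0(T_0)$.

For $d=1$ the spectrum condition is also necessary. Drop (B), and suppose
only that $Z$ is finite for all $|v|<1$ on every circle. Both sides of
(\ref{eq:exchange}) are still holomorphic, so the formula remains valid
and gives
\begin{equation}\label{eq:min}
\lim_{L\to\infty}P=-T_0\min_j\,(E_j+v\Pi_j),
\end{equation}
where $(E_j,\Pi_j)$ are the joint eigenvalues on the circle of length
$\beta_0$. This is independent of $v$ exactly when (B) holds on that
circle.

As an example take
\begin{equation}
\cZ=|j(\tau)|^{4/3}+j(\tau)+\overline{j(\tau)},\qquad\tau=(a+i\beta)/L,
\end{equation}
where $j=e^{-2\pi i\tau}+744+\cdots$ is Klein's modular invariant. The
expansions of $j$ and $j^{2/3}$ have non-negative integer coefficients, so
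$\cZ$ is a trace satisfying (A) and (C). In units of $2\pi/L$ the lowest
state is unique, with $(E,\Pi)=(-4/3,0)$, and the next ones are
$(-1,\pm1)$. There is therefore a gapped, translation invariant ground
state, which dominates (\ref{eq:exchange}) for all imaginary $\zeta$.
Nevertheless (\ref{eq:min}) equals $2\pi T_0^2\max(4/3,1+|v|)$, and
(\ref{eq:goal}) fails for $|v|>1/3$.

\subsect{3.4. Motion in an arbitrary direction}
\start
For other directions the phases $e^{i\vec c\cdot\vec\Pi}$ may cause
cancellations in (\ref{eq:exchange}), and an irrational direction admits
no such formula at all. We shall derive the lower bound on $P$ from the
upper bound (\ref{eq:upper}).

The function $\psi_L=V_*^{-1}\ln Z_L$ is convex on the cone
$\beta>|\vec\eta|$, by H\"older's inequality. From (B) and (\ref{eq:tr}),
\[
\beta\,q(\infty,L_1,\dots,L_d)\le\psi_L(\beta,\vec\eta)
\le\beta\,q(\beta-|\vec\eta|,L_1,\dots,L_d).
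\]
Thus $|\psi_L|\le M\beta$ when $\beta-|\vec\eta|\ge\ell$ and all
$L_j\ge\ell$. Since $\ell$ is arbitrary and bounded convex functions are
locally Lipschitz, on each compact subset of the cone the $\psi_L$ of all
large boxes have a common Lipschitz constant.

Let $(T_0,\vec v)$ range over a compact subset of $T_0>0$, $|\vec v|<1$,
and write $\vec v=\vec n_*\tanh\chi$ with $|\vec n_*|=1$. Let
$\lambda=\min_jL_j$ be large, and put $\delta=\lambda^{-1/2}$ in a fixed
unit of length. Constants $C$ will depend only on the theory and on the
compact sets involved.

Round the $j$-th component of $\delta\vec n_*$ to the nearest multiple of
$1/L_j$. This gives a vector of the dual lattice within
$\sqrt d\,\delta^2/2$ of $\delta\vec n_*$. Let $\vec k$ be the primitive
vector with the same direction. Then
\begin{equation}\label{eq:rational}
|\vec n-\vec n_*|\le C\delta,\qquad h\ge\frac1{2\delta},
\end{equation}
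and $\Gamma_\perp\subset\Gamma_L$ has no non-zero vector shorter than
$\lambda$. For this $\vec k$ consider
\begin{equation}
g(\zeta)=\frac1{V_*}\ln\bigl|f(\zeta)\,e^{-V_*\beta_0P_0(T_0)\cosh\zeta}\bigr|.
\end{equation}
It has three properties.
\begin{enumerate}
\item[(i)] $g\le C\delta$ on compact subsets of the strip. This follows
from (\ref{eq:upper}) and (\ref{eq:rest}), since there $1/x\le C\delta$
and $1/h_j\le C\delta^2$.
\item[(ii)] $g(0)\ge0$, by the lower bound in (\ref{eq:rest}).
\item[(iii)] $g(\zeta)\le g(\chi)+C|\zeta-\chi|$ for $\zeta$ near $\chi$.
Indeed, (\ref{eq:Z}) gives
$|f(\zeta)|\le Z_L(\beta_0\re\cosh\zeta,\,\beta_0\re\sinh\zeta\;\vec n)$,
and $\psi_L$ is uniformly Lipschitz.
\end{enumerate}

The map $\omega=\tanh\frac12(\zeta-\chi)$ takes the strip conformally onto
the unit disc. Fix $0<r_1<r_2<1$ with $r_1\ge|\tanh(\chi/2)|$ for all
$\chi$ considered. Let $g^*(r)$ be the maximum of $g$ on $|\omega|\le r$.
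The point $\zeta=0$ lies in $|\omega|\le r_1$, so (i)--(iii) give
\[
g^*(r_2)\le C\delta,\qquad g^*(r_1)\ge0,\qquad
g^*(\delta)\le g(\chi)+C\delta.
\]
By Hadamard's three-circles theorem $g^*$ is a convex function of
$\ln r$. With $t=\ln(r_2/r_1)/\ln(r_2/\delta)$, which lies in $(0,1)$ for
large $\lambda$, we get
\[
0\le t\,g^*(\delta)+(1-t)\,g^*(r_2)\le t\,g(\chi)+C\delta.
\]
Therefore $-C\delta\ln(1/\delta)\le g(\chi)\le C\delta$. Now
$g(\chi)=\beta(P-P_0)$ for the velocity $\vec n\tanh\chi$. By
(\ref{eq:rational}) and the Lipschitz bound, replacing $\vec n$ by
$\vec n_*$ changes this by at most $C\delta$.

We can now sum up this section. {\em In every theory with the properties
(A)--(C), the pressure of the moving medium satisfies
\begin{equation}\label{eq:main}
-C\,\frac{\ln\lambda}{\sqrt\lambda}\le P-P_0(T_0)\le\frac C{\sqrt\lambda}
\end{equation}
for all boxes whose shortest edge $\lambda$ is large enough. The bound is
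uniform in the ratios of the edges, and on compact subsets of $T_0>0$,
$|\vec v|<1$. For motion along an edge the sharper bounds (\ref{eq:edge})
hold.}

Fermions require only a change of notation. Assume (A)--(C) for each spin
structure, and let the edges of the box and the thermal period be
antiperiodic. A periodic time direction inserts $(-1)^F$ in the trace. In
the upper bounds this factor is discarded together with
$e^{i\vec a\cdot\vec\Pi}$, which makes the new period antiperiodic. The
lower bounds of Sections 3.1 and 3.3 involve antiperiodic rectangular
lattices only.

\sect{4. LAWS OF THERMODYNAMICS OF THE MOVING MEDIUM}
\subsect{4.1. Transformation laws}
\start
By (\ref{eq:main}), the convex functions $\psi_L$ converge to
\begin{equation}\label{eq:psi}
\psi(\beta,\vec\eta)=\beta P_0(T_0),\qquad
T_0=(\beta^2-\vec\eta^{\,2})^{-1/2}.
\end{equation}
So $\psi$ is convex. Taking $\vec\eta=0$ shows that $P_0$ is convex in
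$T_0$.

The gradient of $\psi_L$ is
$(-\langle H\rangle,\langle\vec\Pi\rangle)/V_*$. These gradients are
bounded, and each of their limit points is a subgradient of $\psi$
\cite[Theorem~24.5]{rock}. We compute the subgradients by the chain rule,
using $dT_0=-T_0^3(\beta\,d\beta-\vec\eta\cdot d\vec\eta)$. Every limit
point has the form
\begin{equation}\label{eq:EP}
\frac{\langle H\rangle}{V_*}\to\gamma^2T_0s_0-P_0,\qquad
\frac{\langle\vec\Pi\rangle}{V_*}\to\gamma^2T_0s_0\,\vec v,
\end{equation}
where $s_0$ lies between the left and right derivatives of $P_0$ at $T_0$.

If $P_0$ is differentiable at $T_0$, then $s_0=P_0'(T_0)$ is the entropy
density at rest and the limits exist. At a first-order transition, $s_0$
is the entropy density of a mixture of the coexisting phases. The mixture
may depend on the sequence of boxes, but along a convergent sequence the
same $s_0$ enters all the formulas.

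Put $\varepsilon_0=T_0s_0-P_0$. We have
$S=\ln Z+\beta\langle H-\vec v\cdot\vec\Pi\rangle$ and
$\fw^0U=\gamma\langle H-\vec v\cdot\vec\Pi\rangle$. Hence (\ref{eq:EP})
gives, for every observer,
\begin{equation}
\frac S{V_0}\to s_0,\qquad\frac{\fw^0U}{V_0}\to\varepsilon_0.
\end{equation}
Let $S_0=s_0V_0$, $U_0=\varepsilon_0V_0$ and $F_0=-P_0V_0$ denote the
values for the medium at rest in the volume $V_0$. The resulting laws are
listed in Table~\ref{tab:laws}.

\begin{table}[t]
\caption{Parameters of the moving medium for the observer $\mathcal O_u$,
with $\fw^0$ given by (\ref{eq:w0}). The first two rows are definitions.
The others hold in the thermodynamic limit, up to $o(V_0)$ for extensive
quantities. The last two refer to the preferred frame.}
\label{tab:laws}
\begin{center}
\begin{tabular}{ll}
\hline\hline
Parameter & Law\\
\hline
Volume & $V=V_0/\fw^0$\\
Temperature & $T=T_0/\fw^0$\\
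\hline
Internal energy & $U=U_0/\fw^0$\\
Enthalpy & $U+PV=(U_0+P_0V_0)/\fw^0$\\
Free energy & $F=F_0/\fw^0$\\
Pressure & $P=P_0$\\
Entropy & $S=S_0$\\
\hline
Total energy & $\langle H\rangle=\gamma(U_0+v^2P_0V_0)$\\
Total momentum & $\langle\vec\Pi\rangle=\gamma(U_0+P_0V_0)\,\vec v$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Comparing the table for two observers gives back (\ref{eq:rsd}). For the
observer in the preferred frame $1/\fw^0=\sqrt{1-v^2}$, and we obtain
(\ref{eq:planck}). Dividing $dU_0=T_0\,dS_0-P_0\,dV_0$ by $\fw^0$ shows
that at fixed velocity
\begin{equation}
dU=T\,dS-P\,dV,\qquad\delta Q=T\,dS=\delta Q_0/\fw^0.
\end{equation}
The singularities of the pressure occur at values of $T_0$ which do not
depend on the velocity.

The law $S=S_0$ also holds for Boltzmann's entropy. Let $P_0$ be
differentiable at $T_0$, and consider the window of joint eigenvalues of
$(H,\vec\Pi)/V_*$ within a distance $\Delta$ of the limits (\ref{eq:EP}).
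Since $\psi_L\to\psi$ near a point where $\psi$ is differentiable, the
exponential Chebyshev inequality shows that the probability of the window
tends to one. Each state in it has probability
$\exp[-V_0(s_0+O(\Delta)+o(1))]$. So the window contains
$\exp[V_0(s_0+O(\Delta)+o(1))]$ states.

\subsect{4.2. Speed of sound and the third law}
\start
Convexity at real velocity restricts the equation of state at rest. Take
$\vec\eta$ along a fixed axis, and restrict (\ref{eq:psi}) to the straight
line $\beta+\eta=\sigma y$, $\beta-\eta=1/\sigma$, where $\sigma>0$ is
fixed and $y=T_0^{-2}$. We find that $(y+\sigma^{-2})P_0(y^{-1/2})$ is
convex in $y$. Letting $\sigma\to\infty$, the same holds for
$yP_0(y^{-1/2})$. Equivalently, $P_0$ is a convex function of
$T_0^2=1/y$.

It follows that $s_0/T_0$ is non-negative and non-decreasing, also across
phase transitions. Thus $s_0$ vanishes at least linearly as $T_0\to0$,
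and, wherever it is defined, the speed of sound obeys
\begin{equation}
c_s^2=\frac{s_0}{T_0\,ds_0/dT_0}\le1.
\end{equation}
The link between stability in all frames and causality is due to
Gavassino, Antonelli and Haskell \cite{gah}; for the bound on $c_s$ in
field theory see also \cite{del}. Here it is a consequence of (A)--(C).

\sect{5. LOCAL AND INSTANTANEOUS INTERACTIONS}
\subsect{5.1. The $\mathcal P(\phi)_2$ models}
\start
Let $d=1$, let $m>0$, and let $\mathcal P$ be any real polynomial bounded
from below. On the circle of length $L$ put
\begin{equation}
H=H^0+E_C+\int_0^L{:}\mathcal P(\phi(x)){:}\,dx,\qquad
E_C=-\frac m\pi\sum_{j\ge1}\frac{K_1(jmL)}j.
\end{equation}
Here $H^0$ is the free Hamiltonian in Fock space and $E_C$ is its Casimir
energy. Wick ordering refers to the covariance $G(\xi)=K_0(m|\xi|)/2\pi$
of the Euclidean plane. Reordering with respect to the Fock vacuum of the
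circle changes only the lower coefficients of $\mathcal P$, by finite
amounts.

The standard results \cite{simon} therefore apply. The operator $H$ is
self-adjoint, commutes with $\Pi$, and has a unique ground state. Nelson's
lower bound for the polynomial $2\mathcal P$ gives
\begin{equation}\label{eq:nelson}
H\ge\tfrac12H^0-{\rm const},
\end{equation}
uniformly in a momentum cutoff. This implies (A). Heifets and Osipov
\cite{ho} proved that the joint spectrum of $H-E$ and $\Pi$ on the circle
lies in the closed forward cone, which is (B); see also \cite{jjm}.

To verify (C), let $\Lambda$ be generated by $(0,L)$ and $(\beta,a)$. The
logarithm of the free trace is
\[
-\beta E_C+\sum_{n\ge1}\frac1n\sum_{p\in2\pi\mathbb Z/L}
e^{-n\beta\sqrt{p^2+m^2}+inap}.
\]
Poisson summation over $p$ turns this into
\begin{equation}\label{eq:free}
\ln\cZ^0(\Lambda)=\beta L\sum_{\xi\in\Lambda\setminus\{0\}}
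\frac{mK_1(m|\xi|)}{2\pi|\xi|},
\end{equation}
the spatial vectors $\xi$ accounting for $-\beta E_C$. With the
interaction,
\begin{equation}\label{eq:fk}
\cZ(\Lambda)=\cZ^0(\Lambda)\int d\mu_\Lambda\,
\exp\Bigl(-\int_{\mathbb R^2/\Lambda}{:}\mathcal P(\phi){:}\Bigr),
\end{equation}
where $\mu_\Lambda$ is the Gaussian measure with covariance
$\sum_{\xi\in\Lambda}G(\,\cdot+\xi)$.

For $a=0$ this is H\o egh-Krohn's formula \cite{hk}, and its proof admits
the shift. Keep only the modes $|p|\le N$ in the interaction, and call the
resulting Hamiltonian $H_N$. It commutes with $\Pi$ and couples finitely
many oscillators, on whose coordinates $e^{ia\Pi}$ acts by translating the
field. The ordinary Feynman--Kac formula then gives (\ref{eq:fk}) with the
cutoff, the paths closing up to this translation. As $N\to\infty$ the
integral converges by Nelson's estimate \cite{simon}. The operators
$e^{-\beta H_N}$ converge strongly. They also converge in trace norm,
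because (\ref{eq:nelson}) keeps $\Tr(H^0e^{-\beta H_N})$ bounded and $H^0$
has compact resolvent.

The limiting Wick powers are those of $\mu_\Lambda$, reordered by the
constant $\sum_{\xi\in\Lambda\setminus\{0\}}G(\xi)$. All ingredients of
(\ref{eq:free}) and (\ref{eq:fk}) thus depend only on the flat torus. This
proves (C), so the results of Sections 3 and 4 hold for these models at
every coupling and temperature.

The convergence of the pressure is even uniform in the velocity. On the
circle of length $\beta_0$ let $R(x)=\ln\Tr e^{-x(H-E)}$. For $x\le1$,
(\ref{eq:nelson}) and the free spectrum give $R(x)\le C/x$. For $x\ge1$,
$R$ decays exponentially because the ground state is unique. Hence
$R(x)\le C/x$ for all $x>0$. Since $-E=\beta_0P_0$, formulas
(\ref{eq:exchange}) and (\ref{eq:doppler}) yield
\begin{equation}\label{eq:uniform}
0\le P-P_0(T_0)\le\frac{R(Le^{-|\chi|})}{\beta_0L\cosh\chi}
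\le\frac{2CT_0}{L^2}
\end{equation}
for all $L>0$ and all $|v|<1$. The constant $C$ depends only on $T_0$, $m$
and $\mathcal P$.

\subsect{5.2. Gas with instantaneous forces}
\start
Absolute simultaneity also allows action at a distance. Consider, for
$d=3$, the classical gas whose Hamiltonian in the preferred frame is
\begin{equation}
H=\sum_i\sqrt{\vec p_i^{\,2}+m^2}+\sum_{i<j}\Phi(\vec x_i-\vec x_j).
\end{equation}
Let $\Phi$ be even, stable and of finite range; a hard core is allowed. We
multiply the weight (\ref{eq:gibbs}) by $e^{\alpha N}$, where $N$ is the
number of particles and $\alpha$ is invariant. By Section 2.2 this gas
obeys (\ref{eq:rsd}).

Invariance of $d^3\vec p/p^0$ gives
\[
e^\alpha\!\int\!\frac{d^3\vec p}{(2\pi)^3}\,
e^{-\beta(p^0-\vec v\cdot\vec p)}=\gamma z,\qquad
z=e^\alpha\!\int\!\frac{d^3\vec p}{(2\pi)^3}\,e^{-\beta_0p^0}.
\]
The moving gas therefore has the configurational ensemble with activity
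$\gamma z$ and inverse temperature $\gamma\beta_0$. For small $z$ its
limiting pressure is given by the convergent Mayer series \cite{ruelle}:
\begin{equation}\label{eq:mayer}
\frac P{T_0}=z+\gamma\,b_2(\gamma\beta_0)\,z^2+O(z^3),\qquad
b_2(\beta)=\frac12\int\bigl(e^{-\beta\Phi}-1\bigr)\,d^3\vec x.
\end{equation}
For $\Phi=0$ we have $P=T_0z$ at every velocity.

Conversely, suppose that at one value of $T_0$ and for all small $z$ the
pressure is constant on some interval of speeds. By (\ref{eq:mayer}),
$\beta b_2(\beta)$ is constant on an interval. A stable potential is
bounded below, so $b_2$ is analytic for $\beta>0$ and bounded as
$\beta\to0$. The constant must then be zero, and $b_2\equiv0$. The limit
$\beta\to0$ shows that the hard core has zero volume, and
\[
0=b_2''(\beta)=\frac12\int_{\Phi<\infty}\Phi^2e^{-\beta\Phi}\,d^3\vec x
\]
gives $\Phi=0$ almost everywhere.

Thus {\em a gas of this class obeys the Einstein--Planck laws if and only
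if it is ideal.} This is a thermodynamic counterpart of the no-interaction
theorem of Currie, Jordan and Sudarshan \cite{cjs}.

\sect{6. CONCLUSIONS}
\start
We have extended the preferred frame thermodynamics of \cite{rsd,krs} from
ideal gases at rest in that frame to interacting fields in arbitrary
uniform motion. For every theory satisfying (A)--(C) the thermodynamic
limit exists at all real velocities and obeys the laws of
Table~\ref{tab:laws}. The preferred frame enters the laws for $T$, $V$,
$U$ and $F$ only through $\fw^0$, the rate of the observer's time
coordinate along the flow. The pressure can reveal it only through
finite-size terms, which are bounded by (\ref{eq:edge}), (\ref{eq:main})
and (\ref{eq:uniform}). Instantaneous forces, in contrast, reveal it
already in the second virial coefficient.

The temperature in Table~\ref{tab:laws} is the quantity conjugate to the
observer's Hamiltonian. The temperatures of Ott and Landsberg are other
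functions of $\fw^\mu/T_0$. Our result does not choose between these
definitions; it proves the underlying equality of the equations of state
in motion and at rest.

Two limitations remain. We have verified (A)--(C) for interacting fields
only in one space dimension. In three dimensions no interacting model has
been constructed, and there they are assumptions. Also, our proof does not
cover fields at non-zero chemical potential, because the exchange of
periods then leads to a Hamiltonian which is not self-adjoint.

\end{document}
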